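# Revealed by Absence: Group Variation and the Reflection Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variation in who is present can solve the reflection problem when the social network is unknown. We observe the distribution of one-dimensional outcomes in overlapping groups, with no covariates, instruments or link data. Best responses may be nonlinear and may differ across groups, and taste shocks may be dependent. The only restriction across groups is that attendance does not change the distribution of the shocks. When best responses are built from unknown smooth univariate functions and addition, they are identified for a generic shock density if and only if every agent is seen with and without each peer in the company of a common third agent. In the linear-in-means model the third agent is unnecessary. In both models, a group of $n$ agents can be identified with the help of about $\log_2 n$ subgroups, and we find the exact minimum. When links are fixed and links and correlations are nonnegative, variances and covariances give the network in closed form.

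## 1 Introduction

Classmates, coworkers and teammates tend to act alike. Manski (1993) distinguished three explanations. People may respond to what others do (endogenous effects), respond to who the others are (contextual effects), or face related unobserved circumstances (correlated effects). The reflection problem is the difficulty of separating the first from the other two. The usual solutions require an observed network, exogenous covariates, or restrictions on the dependence among unobservables.

Chambers, Masatlioglu and Turansick (2025), henceforth CMT, use a different source of information: the same agents appear in different groups. In their general linear-in-means model, each group has its own unknown network. They recover it when the outcome has at least as many coordinates as the group has members, and show that identification generically fails for one-dimensional outcomes. Their argument also needs ideal points that do not move with the group, which excludes contextual effects and group effects.

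This paper asks whether group variation can identify peer effects in the presence of both competing explanations. We show that it can if the analyst uses the joint distribution of outcomes, and we determine exactly which collections of groups suffice. In our main model, the actions $y^N$ of a group $N$ solve
$$\phi_i^N(y^N)=\varepsilon_i,\qquad i\in N.$$
Here $\phi_i^N$ is agent $i$'s marginal cost of acting and $\varepsilon_i$ is her taste shock. Both the functions and the joint distribution of the shocks are unknown. No relation is imposed between the functions of different groups.

A small example shows why absences are informative. Dana and Eli work together and respond linearly to one another. Eli's effort has variance $1$. A regression of Dana's effort on his has slope $0.7$ and residual variance $0.5$. On some days Eli is away. Dana's mean effort on those days says nothing about imitation, since she may simply miss his company. Her variance says more. If the slope were pure influence, her variance without him would be $0.5$. If it were pure correlation of tastes, it would be $0.5+0.7^2=0.99$. Suppose it is $0.66$. Then the slope misses the true effect by $\sqrt{0.66-0.5}=0.4$. If influence and correlation are nonnegative, the effect is $0.3$.

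The general principle is that a correct model must turn outcomes into shocks whose distribution is the same in every group. We obtain three results from it.

First, suppose each $\phi_i^N$ is a finite expression in unknown smooth univariate functions and addition. Theorem 1, our main result, shows that all best responses are identified, for a generic shock density, if and only if the collection of groups is *witnessed*. This means that for each agent $i$ and peer $j$, some third agent accompanies $i$ both in a group containing $j$ and in a group without $j$.

Second, Theorem 2 treats the general linear model of CMT with one-dimensional outcomes and ideal points that vary freely across groups. Here it is necessary and generically sufficient that each agent is sometimes seen without each peer. In either model, a class of 30 can be identified from the whole class and 7 subgroups. A group of 1,000 needs 13.

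Third, Theorem 3 treats a network whose links do not change with attendance. It uses only covariances, so it covers Gaussian shocks, and it extends the example to a formula for the whole network.

Section 2 presents the models. Section 3 states the results, and Section 4 gives extensions. Section 5 discusses related work. Proofs are in the appendix.

## 2 Model and Preliminaries

### 2.1 Preliminaries and Notation

The set of agents is $\mathcal A=\{1,\dots,n\}$, with $n\ge2$. A **design** $\mathcal N$ is a collection of nonempty groups $N\subseteq\mathcal A$ that covers $\mathcal A$. Write $\mathcal N_i$ for the groups containing $i$. The data consist of the distribution of an outcome vector $y^N\in\mathbb R^N$ for each $N\in\mathcal N$. Observations from different groups are not paired.

Subscripts by sets denote subvectors and submatrices. The $C^r$ norm of a function is the largest supremum norm of its partial derivatives of orders $0,\dots,r$.

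### 2.2 The Model

In each of our three models, one random vector $\varepsilon\in\mathbb R^n$ of unknown distribution describes the shocks. Each meeting of group $N$ receives a draw of $\varepsilon_N$.

**The Nonparametric Model.** Fix an integer $r\ge1$. The **formulas** on $\mathbb R^N$ are the smallest class of functions that contains the coordinates, is closed under addition, and contains $h\circ f$ whenever it contains $f$ and $h:\mathbb R\to\mathbb R$ is $C^r$. Products of formulas are formulas, since $4fg=(f+g)^2-(f-g)^2$.

A **game** specifies, for each group, a $C^r$ diffeomorphism $\phi^N$ of $\mathbb R^N$ whose components are formulas. We require $\partial\phi_i^N/\partial y_i>0$ on $Y^N=(\phi^N)^{-1}([0,1]^N)$. Outcomes solve
$$\phi^N(y^N)=\varepsilon_N.\tag{1}$$
The density of $\varepsilon$ belongs to $\mathcal P$, the set of strictly positive $C^r$ probability densities on $Q=[0,1]^n$.

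**The Linear Model.** Outcomes solve
$$y_i^N=\pi_i^N(i)\,(v_i^N+\varepsilon_i)+\sum_{j\in N\setminus i}\pi_i^N(j)\,y_j^N,\tag{2}$$
where $\pi_i^N(i)>0$, the numbers $v_i^N$ are unrestricted, and $\varepsilon$ has any distribution with mean zero. Equivalently, $A^Ny^N=v^N+\varepsilon_N$, where
$$A^N_{ii}=1/\pi_i^N(i),\qquad A^N_{ij}=-\pi_i^N(j)/\pi_i^N(i)\quad(j\ne i).$$
We assume that $A^N$ is invertible. The weights are **conformist** if they are nonnegative and each agent's weights sum to one. With conformist weights, no shocks and $v_i^N=v_i$, this is the general model of CMT in one dimension.

**The Fixed Network Model.** This is the linear model with $\pi_i^N(i)=1$ and $\pi_i^N(j)=g_{ij}$, for one matrix $G$ with zero diagonal. An absence deletes a node and leaves other links unchanged, as in Ballester, Calvó-Armengol and Zenou (2006). We assume that all principal minors of $I-G$ are nonzero and that $\Omega=\operatorname{Var}(\varepsilon)$ is finite and positive definite.

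A **structure** is a choice of all the unknowns of a model. Two structures of the same model are **equivalent** if they generate the same data.

**Definition 1.** The response of $i$ in $N$ is **identified** if every equivalent structure has

- in the nonparametric model, $\tilde\phi_i^N=h\circ\phi_i^N$ on $Y^N$ for some strictly increasing $h$;
- in the other two models, $\tilde\pi_i^N(j)=\pi_i^N(j)$ for all $j\in N\setminus i$.

A structure is identified if all its responses are.

The function $h$ only changes the units of an agent's own shock. Identification therefore determines her best response at each quantile of that shock, throughout the support of the data. In particular, it determines the marginal peer effects $-\partial_j\phi_i^N/\partial_i\phi_i^N$, and hence who influences whom.

### 2.3 Data and Model Foundations

Equation (1) gives the first-order conditions of a complete information game with payoffs $\varepsilon_iy_i-c_i^N(y)$, where $\phi_i^N=\partial c_i^N/\partial y_i$. Formulas include polynomials, additive models with an unknown function on each link, and neural networks of any finite size with unknown smooth activations. The analyst knows neither the shape of a formula nor the functions in it.

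Contextual effects and fixed group effects enter through the unrestricted dependence of $\phi_i^N$, or $v_i^N$, on $N$. Both are functions of the roster, and we do not separate them from each other. Random correlated effects enter through the dependence among the shocks.

The substantive assumption is that $\varepsilon_N$ is a marginal of one distribution. It is the stochastic counterpart of CMT's stable ideal point, and is natural when rosters are randomized or set in advance. It excludes attendance decisions based on current shocks. It also excludes a direct effect of a peer's current shock that operates only when she is present.

## 3 Results

### 3.1 The Nonparametric Model

Special densities can have symmetries that no design removes. The uniform density, for instance, is preserved by rotating small concentric discs through different angles. We therefore seek identification for generic densities, in both a topological and a probabilistic sense.

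**Definition 2.** A set $\mathcal G\subseteq\mathcal P$ is **generic** if

1. it is a countable intersection of sets open in the $C^r$ norm, and
2. there is a random function $\xi\ge0$ with $\|\xi\|_{C^r}\le1$ such that, for every $p\in\mathcal P$ and $\eta\in(0,1]$, the density proportional to $p+\eta\xi$ lies in $\mathcal G$ with probability one.

A generic set is dense, hence residual. The second requirement is in the spirit of prevalence (Hunt, Sauer and Yorke, 1992).

**Definition 3.** An agent $k\notin\{i,j\}$ is a **witness** for the ordered pair $(i,j)$ if one group contains $i$, $j$ and $k$, and another contains $i$ and $k$ but not $j$. A design is **witnessed** if every ordered pair of distinct agents who share a group has a witness.

For example, a group of three together with its three pairs is witnessed.

**Theorem 1.** *In the nonparametric model with $r\ge n+2$, the following are equivalent.*

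1. *The design is witnessed.*
2. *There is a generic set $\mathcal G\subseteq\mathcal P$ such that every structure with density in $\mathcal G$ is identified.*
3. *At least one structure is identified.*

One set of densities works for all games at once. No genericity is required of the game, so sparse, symmetric and empty networks are all covered. When the design is not witnessed, identification fails for every game and every density.

To see the argument, take a rival game $\tilde\phi$ and express its shocks in terms of the true ones:
$$\psi^N=\tilde\phi^N\circ(\phi^N)^{-1}.$$
If groups $N$ and $M$ both contain $i$ and $k$, then $(\psi_i^N,\psi_k^N)$ and $(\psi_i^M,\psi_k^M)$ must generate the same bivariate distribution. This is an equation between functions of two variables, and the rival has only functions of one variable with which to satisfy it. We prove that, generically, it can be satisfied only when the two maps coincide. If $j\notin M$, then $\psi_i^N$ cannot depend on $j$'s shock. Removing each peer in turn leaves a function of $i$'s own shock.

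Without a witness, the relevant groups share only agent $i$. The rival then has to match only a univariate distribution, which a change of units can accomplish.

### 3.2 The Linear Model

Linearity rules out that nonlinear change of units, and so removes the need for a witness. Let $K(i)=\bigcap_{N\in\mathcal N_i}N$ be the set of agents who are present whenever $i$ is.

**Definition 4.** A design is **separating** if $K(i)=\{i\}$ for every $i$.

**Definition 5.** The shocks are **distinctive** if they have finite moments of order $2n+2$ and the cumulants of $u\cdot\varepsilon$ of orders $3,\dots,2n+2$ determine $u\in\mathbb R^n$.

**Proposition 1.** *There is a nonzero polynomial in the joint cumulants of orders $3,\dots,2n+2$ such that the shocks are distinctive whenever it does not vanish.*

**Theorem 2.** *Consider a structure of the linear model.*

1. *Suppose the shocks are distinctive. Invertible matrices $(\tilde A^N)_{N\in\mathcal N}$ with positive diagonals belong to an equivalent structure if and only if there is an $n\times n$ matrix $B$ such that*
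$$B_{ij}=0\ \text{ for } j\notin K(i),\qquad \tilde A^N=B_{NN}A^N\ \text{ for all }N\in\mathcal N.$$
2. *If the shocks are distinctive and the design is separating, the structure is identified. Among conformist structures, every $v_i^N$ and the distribution of every $\varepsilon_N$ are identified as well.*
3. *If the design is not separating, the structure is not identified, whatever the shocks. This remains true among conformist structures when the true weights are conformist and strictly positive.*

There is no bound on group size. This is consistent with the negative result of CMT, whose data contain one outcome profile per group. Here the additional information comes from the distribution of profiles.

#### The Number of Groups

Let $s(n)$ be the least $s$ with $\binom{s}{\lfloor s/2\rfloor}\ge n$. By Stirling's formula, $s(n)=\log_2n+\frac12\log_2\log_2n+O(1)$.

**Corollary 1.** *Let $n\ge4$. There is a design consisting of $\mathcal A$ and $s(n)$ subgroups that is both witnessed and separating. With $\mathcal A$ and fewer subgroups, no structure is identified in the linear model or in the nonparametric model of Theorem 1.*

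Thus dropping linearity costs no additional groups.

#### The Number of Moments

When agents are absent one at a time, low-order moments suffice.

**Proposition 2.** *Let $N\in\mathcal N$ have at least three members, and fix a positive definite covariance matrix for $\varepsilon_N$.*

1. *Suppose $N\setminus j\in\mathcal N$ for every $j\in N$. Outside the zero set of a nonzero polynomial in the third moments of $\varepsilon_N$, the second and third central moments of outcomes determine all peer weights in these $|N|+1$ groups.*
2. *If the shocks are Gaussian and the weights in $N$ are conformist and strictly positive, no design identifies those weights, even among conformist structures.*

### 3.3 The Fixed Network Model

With fixed links, second moments suffice. Let $\Gamma=(I-G)^{-1}$ and $\Sigma=\operatorname{Var}(y^{\mathcal A})$, and define
$$\tau_{ij}=\Gamma_{ij}/\Gamma_{jj},\qquad b_{ij}=\Sigma_{ij}/\Sigma_{jj}.$$
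The number $\tau_{ij}$ is the equilibrium effect on $i$ of forcing $j$'s action up by one unit, and $b_{ij}$ is the corresponding regression slope. The matrix $\tau$ determines the network through $g_{ij}=-(\tau^{-1})_{ij}/(\tau^{-1})_{ii}$ for $i\neq j$.

**Theorem 3.** *In the fixed network model, suppose the design contains $\mathcal A$ and every $\mathcal A\setminus j$.*

1. *At most $2^n$ networks are consistent with the covariance matrices of outcomes. For $i\ne j$,*
$$(b_{ij}-\tau_{ij})^2=\frac{\operatorname{Var}(y_i^{\mathcal A\setminus j})-\operatorname{Var}(y_i^{\mathcal A}-b_{ij}y_j^{\mathcal A})}{\operatorname{Var}(y_j^{\mathcal A})}.\tag{3}$$
2. *If $G$ and $\Omega$ have nonnegative entries and $G$ has spectral radius below one, then $b_{ij}\ge\tau_{ij}$. Hence (3) identifies $G$ at every point of this class.*
3. *Drop the restrictions in part 2. Suppose $G$ is strongly connected and that, for every pair of agents $S$, the group $\mathcal A\setminus S$ is observed and $\operatorname{Cov}(\varepsilon_{\mathcal A\setminus S},y_S^{\mathcal A})$ has rank two. Then covariances determine $G$ unless*
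$$2\Omega_{jk}=-g_{jk}\Omega_{kk}-g_{kj}\Omega_{jj}\quad\text{for all }j\ne k.\tag{4}$$
*If (4) holds, exactly one other network is consistent with them, namely $\tilde g_{jk}=g_{kj}\Omega_{jj}/\Omega_{kk}$. It generates the same covariance matrix in every possible group.*

Equation (3) says that an agent's absence measures the size of the bias in a regression on her action. Under the conditions of part 3, the only remaining ambiguity is a network with every link reversed. For $n\ge4$, the rank condition holds for every $G$ and almost every $\Omega$.

## 4 Extensions

### 4.1 Richer Interactions

A formula has **order $d$** if it is built from addition and $C^r$ functions of at most $d$ variables. Consider the nonparametric model with formulas of order $d$. Larger overlaps between groups compensate for higher order and for less smoothness.

**Proposition 3.** *Let the integer $m$ satisfy $d(r+n+1)<mr$. There is a generic set of densities at which the following holds for every game of order $d$. The response of $i$ in $N$ is identified if, for each $j\in N\setminus i$, some $M\in\mathcal N_i$ omits $j$ and satisfies $|M\cap N|\ge m$.*

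If we observe $\mathcal A$ and all single absences, we may take $N=\mathcal A$ and $m=n-1$. For $d=1$ and $n\ge6$, two derivatives then suffice. For large $r$, we may take $d=n-2$. This covers arbitrary smooth nonseparable games in which each agent ignores at least two others, whose identities need not be known.

Some bound on the order is necessary. Suppose $d\ge|N|\ge2$. The successive conditional distribution functions of $\varepsilon_N$ define a $C^r$ diffeomorphism $R$ of $[0,1]^N$ that makes $\varepsilon_N$ uniform. Let $O$ rotate two coordinates about the center of the cube by a small angle, which is a smooth function of squared distance from the center and vanishes outside a small ball. Then $R^{-1}\circ O\circ R$, extended by the identity, preserves the distribution of $\varepsilon_N$. Composing it with $\phi^N$ gives an equivalent game. The responses differ, because a coordinatewise increasing map that preserves this distribution must be the identity.

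### 4.2 Noise and Multiple Outcomes

**Remark 1 (Gaussian noise).** The identification of peer weights in Theorem 2 uses only cumulants of order three and above. It survives the addition to $y^N$ of an independent Gaussian vector with unknown, group-specific covariance. That vector can represent measurement error or further correlated effects that do change with attendance.

**Remark 2 (Multiple outcomes).** If there are several outcomes, each satisfying (2), Theorem 2 applies to each separately. The network need not be the same across outcomes, as it must be in CMT.

## 5 Related Literature

Our results concern population distributions. The generic statements give no uniform guarantee of precision, and identification may be weak near an exceptional distribution. We do not provide estimation rates. We close by placing the results in the literature.

The starting point is CMT, from whom we take group variation and the freedom of networks across groups. With a known interaction structure, Lee (2007) and Bramoullé, Djebbari and Fortin (2009) identify peer effects using covariates, while Graham (2008) and Rose (2017) use variance restrictions. Theorem 3 shares Graham's idea of comparing variances across groups, but recovers an unknown directed network with dependent shocks. Miraldo, Propper and Rose (2021) use mobility between groups with a known network. For unknown networks, Lewbel, Qu and Tang (2023) and de Paula, Rasul and Souza (2025) identify linear models from exogenous covariates. Boot and Juodis (2026) test for peer effects without recovering the network, again with covariates. Nonparametric results for simultaneous equations, such as Matzkin (2008) and Berry and Haile (2018), rely on continuously varying exogenous shifters.

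Matching distributions across unpaired samples is an established idea in latent variable analysis. Gulrajani and Hashimoto (2022) use asymmetry, including third moments, to identify a linear map between two domains. Sturma, Squires, Drton and Uhler (2023) recover shared variables using independent non-Gaussian errors. Timilsina, Shrestha and Fu (2024), the closest antecedent of Theorem 2, recover a shared block from two linear mixtures under a variability assumption. Mesters and Zwiernik (2024) allow dependent components under moment restrictions, and Xu, Parkkonen, Magliacane and Hyvärinen (2026) do so using changes of scale across domains. These results concern linear mixing. Yao et al. (2024) intersect shared blocks of nonlinear views, but observe the views jointly. Without restrictions, nonlinear models suffer from the measure-preserving maps used in Section 4.1 (Hyvärinen and Pajunen, 1999). Galanti, Wolf and Benaim (2018) proposed low complexity as a way to select among maps that match distributions.

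Separating designs are known in combinatorics as completely separating systems, and the number $s(n)$ is due to Spencer (1970). Hyttinen, Eberhardt and Hoyer (2013) use these systems to design causal experiments in which variables are randomized. Here no action is randomized, and an absence may change every remaining equation. Finally, the proof of Theorem 1 adapts the entropy comparison behind Vitushkin's theorem on Hilbert's thirteenth problem (see Kolmogorov and Tikhomirov, 1959). That comparison shows that most smooth functions are not superpositions of equally smooth functions of fewer variables. We use it to show that, for a generic input, such a superposition is determined by the distribution of its output.

# Appendix

## A Preliminary Results

Call a family of maps **$a$-thin** if there is a constant $C$ such that, for every $\delta\in(0,1)$, it is covered by at most $\exp(C\delta^{-a})$ sets of diameter at most $\delta$ in the supremum norm. Subsets, closures and finite products of $a$-thin families are $a$-thin. We use the following bound of Kolmogorov and Tikhomirov (1959): a $C^r$-bounded set of functions on a $d$-dimensional cube is $(d/r)$-thin.

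**Theorem 4.** *Let $\mathcal F$ be a set of $C^1$ maps $Q\to\mathbb R^m$ whose derivatives have rank $m$ everywhere. Suppose $\mathcal F$ is a countable union of $a$-thin families, where $a(r+n+1)<m$. Then there is a generic set $\mathcal G\subseteq\mathcal P$ with the following property. If $\varepsilon$ has density in $\mathcal G$, $\psi,\chi\in\mathcal F$, and $\psi(\varepsilon)$ and $\chi(\varepsilon)$ have the same distribution, then $\psi=\chi$.*

*Proof.* **Step 1: localization.** Distinct $\psi,\chi\in\mathcal F$ differ at an interior point of $Q$. Choose a set $J$ of $m$ coordinates for which $\partial\psi/\partial x_J$ is invertible at that point. There are then a small closed cube $B\subset Q$ with rational vertices and an integer $L\ge1$ such that

- (a) $\psi$ is $L$-Lipschitz on $B$;
- (b) $|\psi(x)-\psi(x')|\ge|x-x'|/L$ whenever $x,x'\in B$ differ only in coordinates in $J$;
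- (c) $\operatorname{dist}(\psi(B),\chi(B))\ge1/L$.

Sort the pairs $(\psi,\chi)$ by $(B,J,L)$ and by the thin families containing the two maps, and take uniform closures. Conditions (a)–(c) survive uniform limits. We obtain countably many $a$-thin families $\mathcal K_1,\mathcal K_2,\dots$ of pairs, each satisfying (a)–(c) with one $(B,J,L)$. Each is closed and totally bounded, hence compact.

Let $E_c$ be the set of $p\in\mathcal P$ under which the two maps of some pair in $\mathcal K_c$ have the same distribution. Equality in distribution passes to uniform limits of maps and densities, so compactness makes $E_c$ closed. Put $\mathcal G=\mathcal P\setminus\bigcup_cE_c$. It remains to verify the second requirement of Definition 2.

**Step 2: the perturbation.** Fix a nonzero smooth $\rho\ge0$ supported in the unit ball, with $\|\rho\|_{C^r}\le1$. For each $c$, with its $(B,J,L)$, and each $\ell\ge2$, put $t=2^{-\ell}$. Choose as many points $x_1,\dots,x_K$ as possible such that they differ only in coordinates in $J$, their mutual distances are at least $L(2L+1)t$, and the closed balls $B_\nu$ of radius $t$ around them lie in $B$. These balls are disjoint. For fixed $c$ and large $\ell$, we have $K\ge c_0t^{-m}$ for a constant $c_0>0$. Define
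$$\rho_{c\ell\nu}(x)=2^{-c}\ell^{-2}t^r\rho\Big(\frac{x-x_\nu}{t}\Big),\qquad \xi=\sum_{c,\ell,\nu}\xi_{c\ell\nu}\,\rho_{c\ell\nu},$$
where the $\xi_{c\ell\nu}$ are independent fair coins in $\{0,1\}$. The series converges in $C^r$, and $\|\xi\|_{C^r}\le\sum_{c\ge1}\sum_{\ell\ge2}2^{-c}\ell^{-2}<1$.

**Step 3: counting.** Fix $p$, $\eta$, $c$ and a large $\ell$ with $t\le1/L$. Condition on all coins except $\xi_{c\ell1},\dots,\xi_{c\ell K}$. Write $q_S$ for the value of $p+\eta\xi$ when the remaining coins equal one exactly on $S\subseteq\{1,\dots,K\}$. Then $\int q_S\le2$. Each of these $K$ bumps contributes the same mass
$$w=\eta\int\rho_{c\ell\nu}=c_1\ell^{-2}t^{r+n},$$
where $c_1>0$ does not depend on $\ell$. Put $\delta=wt/5$.

Say that a pair in $\mathcal K_c$ *fits* $S$ if its two maps have the same distribution under the density proportional to $q_S$. We claim that two pairs within distance $\delta$ cannot fit different sets.

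Suppose that $(\psi,\chi)$ fits $S$, that $(\psi',\chi')$ is within $\delta$ and fits $S'$, and, exchanging roles if needed, that $\nu\in S\setminus S'$. Let
$$g(z)=\max\{0,\ 1-\operatorname{dist}(z,\psi(B_\nu))/t\},\qquad D=g\circ\psi-g\circ\chi.$$
By (a) and (b), the images under $\psi$ of distinct balls are at least $(2L+1)t-2Lt=t$ apart. By (c), $g\circ\chi=0$ on $B$. Hence $D=1$ on $B_\nu$ and $D=0$ on the other balls, so
$$\int D\,(q_S-q_{S'})=w.$$
On the other hand, $\int Dq_S=0$ because $(\psi,\chi)$ fits $S$. Since $g$ is $(1/t)$-Lipschitz, $D$ is uniformly within $2\delta/t$ of $g\circ\psi'-g\circ\chi'$, whose integral against $q_{S'}$ is zero. Thus $|\int Dq_{S'}|\le4\delta/t=4w/5$. This contradiction proves the claim.

By thinness, at most $\exp(C\delta^{-a})$ of the $2^K$ equally likely sets are fitted by any pair. The probability that the normalized $p+\eta\xi$ lies in $E_c$ is therefore at most
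$$\exp\big(C'\ell^{2a}t^{-a(r+n+1)}-c_0t^{-m}\log2\big).$$
This tends to zero as $\ell\to\infty$, so the probability is zero. A union over $c$ completes the proof. ∎

**Lemma A.1.** *Let $\mathcal F_{d,m}$ consist of all maps on $Q$ of the form $x\mapsto\tilde\phi_I(\phi^{-1}(x_N))$, where $I\subseteq N\subseteq\mathcal A$, $|I|=m$, and $\phi,\tilde\phi$ are $C^r$ diffeomorphisms of $\mathbb R^N$ whose components are formulas of order $d$. These maps have rank $m$ everywhere, and $\mathcal F_{d,m}$ is a countable union of $(d/r)$-thin families.*

*Proof.* The rank is $m$ because $\tilde\phi\circ\phi^{-1}$ is a diffeomorphism.

Fix $N$, $I$, the finite expression trees of the formulas, and an integer $R$ such that $\phi^{-1}([0,1]^N)\subseteq Z=[-R,R]^N$. Next fix an integer $R'$ such that

- every subexpression is bounded by $R'$ on $Z$;
- every constituent function has $C^r$ norm at most $R'$ when its arguments lie in $[-R',R']$;
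- $|y-y'|\le R'|\phi(y)-\phi(y')|$ on $Z$.

Such an $R'$ exists; for the last condition, $\phi^{-1}$ is Lipschitz on the convex hull of $\phi(Z)$. These choices cover $\mathcal F_{d,m}$ by countably many families.

Within one family, induction on the trees gives a constant $C$ with two properties. The maps $\phi,\tilde\phi$ are $C$-Lipschitz on $Z$. If the constituent functions of two members differ by at most $\delta$ on the stated ranges, then their maps $\phi$, and their maps $\tilde\phi$, differ by at most $C\delta$ on $Z$. For two such members, put $y_e=\phi_e^{-1}(x_N)\in Z$ for $e=1,2$. Then
$$|y_1-y_2|\le R'|\phi_1(y_1)-\phi_1(y_2)|=R'|\phi_2(y_2)-\phi_1(y_2)|\le R'C\delta.$$
Consequently $|\tilde\phi_1(y_1)-\tilde\phi_2(y_2)|\le(R'C^2+C)\delta$. There are finitely many constituent functions, and each ranges over a $(d/r)$-thin family. ∎

**Lemma A.2.** *Let $\Theta$ be a semialgebraic set, and let $L_\theta:V\to V'$ be linear maps between finite-dimensional real spaces, depending polynomially on $\theta\in\Theta$. If $\operatorname{rank}L_\theta>\dim\Theta$ for every $\theta$, then some nonzero polynomial on $V$ vanishes on $\bigcup_\theta\ker L_\theta$.*

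*Proof.* The semialgebraic set $\{(\theta,T):L_\theta T=0\}$ has dimension at most $\dim\Theta+\max_\theta\dim\ker L_\theta<\dim V$. Neither projection to $V$ nor Zariski closure raises dimension (Bochnak, Coste and Roy, 1998, Section 2.8). ∎

## B Omitted Proofs

### B.1 Proof of Theorem 1 and Proposition 3

**(1) implies (2).** Since $r\ge n+2$, we have $(r+n+1)/r<2$. Let $\mathcal G$ be the set given by Theorem 4 for $\mathcal F_{1,2}$. Take a structure with density in $\mathcal G$ and any equivalent structure, with game $\tilde\phi$ and shocks $\tilde\varepsilon$. For $x\in Q$, put $\psi^N(x)=\tilde\phi^N((\phi^N)^{-1}(x_N))$. By equivalence, $\psi^N(\varepsilon)$ is distributed as $\tilde\varepsilon_N$.

If $N$ and $M$ both contain distinct agents $i$ and $k$, then $\psi^N_{\{i,k\}}(\varepsilon)$ and $\psi^M_{\{i,k\}}(\varepsilon)$ have the same distribution. Theorem 4 gives
$$\psi_i^N=\psi_i^M\quad\text{on }Q.\tag{5}$$

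Fix $i\in N$ and $j\in N\setminus i$. Take a witness $k$, with groups $N'\supseteq\{i,j,k\}$ and $M\supseteq\{i,k\}$, where $j\notin M$. Applying (5) first to the pair $\{i,j\}$ and then to $\{i,k\}$ gives $\psi_i^N=\psi_i^{N'}=\psi_i^M$. The last function does not depend on $x_j$.

As $j$ was arbitrary, $\psi_i^N(x)=h(x_i)$ for a $C^1$ function $h$. Thus $\tilde\phi_i^N=h\circ\phi_i^N$ on $Y^N$. This set is the support of $y^N$ under both structures, and both $\partial_i\tilde\phi_i^N$ and $\partial_i\phi_i^N$ are positive on it. Hence $h'>0$.

Proposition 3 follows in the same way from $\mathcal F_{d,m}$. For each $j$, apply Theorem 4 to $m$ common members of $N$ and $M$, one of whom is $i$.

**(2) implies (3).** A generic set is nonempty, and the identity maps form a game.

**(3) implies (1).** Suppose $i$ and $j$ share a group but $(i,j)$ has no witness. Let $P$ be the union of the groups containing both. Then
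$$M\cap P=\{i\}\quad\text{whenever }M\in\mathcal N_i\text{ and }j\notin M,\tag{6}$$
because any other member of $M\cap P$ would be a witness. Given any structure $(\phi,p)$, we construct an equivalent one with a different response.

Take a nonzero smooth function $\alpha$ supported in $[1/4,3/4]$. For small $t>0$, replacing $x_i$ by $x_i+t\alpha(x_i)\sin x_j$ is a smooth diffeomorphism of $\mathbb R^n$ that preserves $Q$. Let $F$ and $F_t$ be the distribution functions of $\varepsilon_i$ and of $\varepsilon_i+t\alpha(\varepsilon_i)\sin\varepsilon_j$. Both have positive $C^r$ derivatives on $[0,1]$. They agree outside $[1/4,3/4]$, and $F_t'\to F'$ uniformly as $t\to0$. Therefore $H_t=F^{-1}\circ F_t$, extended by the identity, is a $C^{r+1}$ diffeomorphism of $\mathbb R$ that tends to the identity in $C^1$.

Let $\Lambda$ replace $x_i$ by
$$H_t\big(x_i+t\alpha(x_i)\sin x_j\big)$$
and fix the other coordinates. The density $p^t$ of $\Lambda(\varepsilon)$ lies in $\mathcal P$ and tends uniformly to $p$. It has the same marginal as $p$ on $\{i\}$, and the same marginal on $\mathcal A\setminus i$. Writing subscripts for marginal densities, define
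$$\tilde p(x)=p(x)+p^t_P(x_P)-p_P(x_P).$$
For small $t$, $\tilde p\in\mathcal P$. Its marginal on a group $N$ is as follows.

- If $i,j\in N$, then $N\subseteq P$, so $\tilde p_N=p^t_N$.
- If $i\notin N$, integration over $x_i$ removes the correction, so $\tilde p_N=p_N$.
- If $i\in N$ and $j\notin N$, then by (6) the correction integrates to $p_i^t-p_i=0$, so $\tilde p_N=p_N$.

In groups containing $i$ and $j$, set $\tilde\phi^N=\Lambda\circ\phi^N$, with $\Lambda$ acting on $\mathbb R^N$. In other groups, set $\tilde\phi^N=\phi^N$. These are diffeomorphisms whose components are formulas. The compact sets $Y^N$ are unchanged, so own derivatives remain positive there for small $t$. By the three cases above, $(\tilde\phi,\tilde p)$ is equivalent to $(\phi,p)$. In a group containing $i$ and $j$, however, $\tilde\phi_i^N$ varies with $\phi_j^N$ at some fixed value of $\phi_i^N$. That response is not identified. ∎

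### B.2 Proof of Proposition 1

The cumulant of order $\ell$ of $u\cdot\varepsilon$ is a homogeneous polynomial $T_\ell(u)$ of degree $\ell$. Its coefficients are fixed nonzero multiples of the joint cumulants. Let $V$ be the space of all tuples $(T_3,\dots,T_{2n+2})$ of forms of these degrees, and put
$$L_{u,u'}T=\big(T_\ell(u)-T_\ell(u')\big)_{\ell=3}^{2n+2}.$$
We need $L_{u,u'}T\ne0$ whenever $u\ne u'$. By homogeneity, take $|u|^2+|u'|^2=1$.

Pairs with $u'\ne\pm u$ form a set of dimension $2n-1$. For each such pair, some linear functional has different absolute values at $u$ and $u'$. Its powers show that $L_{u,u'}$ has rank $2n$.

Pairs with $u'=-u$ form a set of dimension $n-1$. For them, the $n$ odd degrees give rank $n$.

Apply Lemma A.2 to each set and multiply the two polynomials. ∎

### B.3 Proof of Theorem 2

Take an equivalent structure. Let $u_i^N\in\mathbb R^n$ be row $i$ of $\tilde A^N(A^N)^{-1}$, extended by zeros. Then $u_i^N\cdot\varepsilon$ is distributed as $\tilde\varepsilon_i$, since both are centered versions of $(\tilde A^Ny^N)_i$. If the shocks are distinctive, $u_i^N$ is the same for all $N\in\mathcal N_i$, so it is supported on $K(i)$. These common vectors are the rows of $B$.

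Conversely, given $B$, put $\tilde\varepsilon=B\varepsilon$ and $\tilde v^N=B_{NN}v^N$. Since $K(i)\subseteq N$ for $i\in N$, we have $\tilde\varepsilon_N=B_{NN}\varepsilon_N$. Outcomes are therefore unchanged. This proves part 1, and this direction does not use distinctiveness.

If the design is separating, $B$ is diagonal, so the ratios $\pi_i^N(j)=-A_{ij}^N/A_{ii}^N$ are unchanged. For conformist weights, the rows of $A^N$ and $\tilde A^N$ sum to one, which forces $B=I$. The distribution of $A^Ny^N$ then gives $v^N$ and the distribution of $\varepsilon_N$. This proves part 2.

For part 3, take $j\in K(i)\setminus i$. Let $B$ be the identity with row $i$ replaced by $(1-t)e_i+te_j$. For small $t>0$, the matrices $B_{NN}A^N$ are invertible with positive diagonals. Unit row sums and strict signs are also preserved. Rows $i$ and $j$ of $A^N$ are independent for $N\in\mathcal N_i$, so the new row $i$ is not proportional to the old one. Some peer weight has therefore changed. ∎

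### B.4 Proof of Corollary 1

Every witnessed design is separating. Suppose a separating design consists of $\mathcal A$ and $s$ subgroups. Let $T_i$ be the set of subgroups containing $i$. Then $T_i\not\subseteq T_j$ for $i\ne j$. Sperner's theorem bounds the size of such a family by $\binom{s}{\lfloor s/2\rfloor}$, so $s\ge s(n)$. Theorems 1 and 2 now give the second assertion.

For the first, put $s=s(n)$, so that $4\le s\le n$. Assign to the agents distinct subsets $T_i\subseteq\mathbb Z/s\mathbb Z$ of size $\lfloor s/2\rfloor$, including all $s$ cyclic intervals of that length. Form the subgroups $\{i:a\in T_i\}$, one for each $a\in\mathbb Z/s\mathbb Z$. Each has at least two members. For $i\ne j$, some subgroup contains $i$ and omits $j$. Any other member of it is a witness, because $\mathcal A$ is observed. ∎

### B.5 Proof of Proposition 2

**Part 1.** Give $\mathbb R^N$ the inner product $\operatorname{Cov}(u\cdot\varepsilon_N,u'\cdot\varepsilon_N)$, and let $T(u)=\mathbb E(u\cdot\varepsilon_N)^3$. Fix $j\in N$, and put $H=\{u:u_j=0\}$ and $m=\dim H\ge2$. We claim that, for $T$ outside a proper algebraic set, the inclusion is the only linear isometry $U:H\to\mathbb R^N$ satisfying
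$$L_UT:=T\circ U-T|_H=0.$$
The isometries form a set of dimension $\binom{m+1}2$.

First suppose $UH\ne H$. Then $\lambda(u)=(Uu)_j$ is a nonzero functional on $H$; let $W$ be its kernel. For any quadratic form $S$ on $\mathbb R^N$, we have $L_U(u_jS)=\lambda\cdot(S\circ U)$. The image of $L_U$ thus contains a space of dimension $\binom{m+1}2$ consisting of cubics that vanish on $W$. There are two cases.

- If $Uw\ne w$ for some $w\in W$, the cube of a suitable linear functional separates $Uw$ from $w$. Its image does not vanish on $W$, so $\operatorname{rank}L_U>\binom{m+1}2$.
- Otherwise $U$ is determined by the hyperplane $W\subset H$ and the image of its unit normal, which lies on a circle. Such maps form a set of dimension at most $m<\binom{m+1}2$.

Lemma A.2 applies in both cases.

Now suppose $UH=H$. Write $T|_H$ as a symmetric tensor in an orthonormal basis, and put $z_a=\sum_bT_{abb}$ and $R_{aa'}=\sum_{b,c}T_{abc}T_{a'bc}$. An isometry preserving $T|_H$ fixes $z$ and commutes with $R$. It is therefore the identity if $\det(z,Rz,\dots,R^{m-1}z)\ne0$. This determinant is a nonzero polynomial in $T$: at $\sum_{a=1}^m a\,u_a^3$ it is a nonzero multiple of a Vandermonde determinant with distinct nodes. The claim follows.

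Take $T$ for which the claim holds for every $j$, and a rival structure with the same second and third central moments of outcomes. Define $u_i^N$ as in Section B.3. The vectors $u_i^{N\setminus j}$, $i\in N\setminus j$, are a basis of $H$. Define $U$ by $Uu_i^{N\setminus j}=u_i^N$. Both $(u_i^{N\setminus j}\cdot\varepsilon)_{i\ne j}$ and $(u_i^N\cdot\varepsilon)_{i\ne j}$ have the second and third moments of $\tilde\varepsilon_{N\setminus j}$. Hence $U$ is an isometry with $L_UT=0$, and $u_i^N=u_i^{N\setminus j}$. This holds for every $j\ne i$, so these vectors are multiples of $e_i$. All peer weights agree.

**Part 2.** Let $\Omega_N=\operatorname{Var}(\varepsilon_N)$. Since $|N|\ge3$, there is a rotation $O\ne I$, arbitrarily close to $I$, that fixes $\Omega_N^{-1/2}\mathbf 1$. The matrix $C=\Omega_N^{1/2}O\Omega_N^{-1/2}$ fixes $\mathbf 1$ and preserves the distribution of $\varepsilon_N$. Replace $(A^N,v^N)$ by $(CA^N,Cv^N)$ in group $N$ alone. The data are unchanged, while the weights are different, conformist and strictly positive. ∎

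### B.6 Proof of Theorem 3

Put $A=I-G$ and $y=\Gamma\varepsilon$, the centered outcome of the whole group. Let $S$ be a set of absent agents and $N=\mathcal A\setminus S$. The matrix $\Gamma_{SS}$ is invertible, since $\det\Gamma_{SS}=\det A_{NN}/\det A$. The vector
$$z=y-\Gamma_{\mathcal AS}\Gamma_{SS}^{-1}y_S$$
satisfies $z_S=0$ and $(Az)_N=\varepsilon_N$. Hence $z_N=A_{NN}^{-1}\varepsilon_N$ is the centered outcome of group $N$. Put $\beta=\Sigma_{NS}\Sigma_{SS}^{-1}$ and $E=\beta-\Gamma_{NS}\Gamma_{SS}^{-1}$. Then $z_N=(y_N-\beta y_S)+Ey_S$ is a sum of uncorrelated terms, so
$$\Delta^S:=\operatorname{Var}(y^N)-\operatorname{Var}(y_N-\beta y_S)=E\Sigma_{SS}E^\top,\tag{7}$$
$$E\Sigma_{SS}=\operatorname{Cov}(z_N,y_S)=A_{NN}^{-1}(\Omega\Gamma^\top)_{NS}.\tag{8}$$
The matrix $\Delta^S$ is observed.

**Part 1.** Let $b_j$ and $\tau_j$ be the $j$th columns of $b$ and $\tau$. Both have $j$th entry one. For $S=\{j\}$, the diagonal of (7) is (3), and the whole matrix determines $b_j-\tau_j$ up to one sign. Thus any rival network has a set $F\subseteq\mathcal A$ such that
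$$\tilde\tau_j=2b_j-\tau_j\ \ (j\in F),\qquad \tilde\tau_j=\tau_j\ \ (j\notin F).$$
Since $\tilde\tau$ determines the network, there are at most $2^n$ possibilities.

**Part 2.** The Neumann series for $A_{NN}^{-1}$ and $\Gamma$ converge and have nonnegative entries. By (8), $b_j-\tau_j\ge0$.

**Part 3.** Fix $S=\{j,k\}$. Let $X$ be any matrix whose columns are nonzero multiples of $\tau_j$ and $\tau_k$, with row blocks $X_N$ and $X_S$. Put $R(X)=X_N-\beta X_S=-EX_S$. Then (7) reads
$$\Delta^S=R(X)\,\big(X_S^\top\Sigma_{SS}^{-1}X_S\big)^{-1}R(X)^\top.$$
For the true network take $X=(\tau_j,\tau_k)$. For the rival, obtain $\tilde X$ from $X$ by replacing $\tau_l$ with $\tau_l-2b_l=-\tilde\tau_l$ for $l\in S\cap F$. Since $R(b_j)=R(b_k)=0$, we have $R(\tilde X)=R(X)$. This matrix has rank two by (8). Therefore
$$X_S^\top\Sigma_{SS}^{-1}X_S=\tilde X_S^\top\Sigma_{SS}^{-1}\tilde X_S.$$
Compare off-diagonal entries, using $(b_j)_S^\top\Sigma_{SS}^{-1}x_S=x_j/\Sigma_{jj}$. We obtain
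$$\tau_{jk}=0\quad(j\in F,\ k\notin F),\qquad 2\Sigma_{jk}=\tau_{jk}\Sigma_{kk}+\tau_{kj}\Sigma_{jj}\quad(j,k\in F).$$
The first relation makes $\Gamma$, and hence $A$, block triangular. Strong connectivity forces $F=\varnothing$ or $F=\mathcal A$.

Suppose $F=\mathcal A$. The second relation also holds trivially for $j=k$, so $2\Sigma=\Gamma D+D\Gamma^\top$, where $D=\operatorname{diag}(\Sigma_{jj}/\Gamma_{jj})$. Multiplying by $A$ and $A^\top$ gives
$$2\Omega=AD+DA^\top.\tag{9}$$
Its diagonal says that $D=\operatorname{diag}(\Omega_{jj})$, and its other entries are (4). Moreover,
$$\tilde\tau\operatorname{diag}(\Sigma_{jj})=2\Sigma-\Gamma D=D\Gamma^\top.$$
Inverting and scaling the rows to have unit diagonal gives $\tilde A=DA^\top D^{-1}$, which is the stated network.

Conversely, suppose (4) holds, so that (9) holds with $D=\operatorname{diag}(\Omega_{jj})$. Then $\tilde A=DA^\top D^{-1}$ has the same principal minors as $A$ and satisfies (9) with the same $\Omega$. For every group,
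$$2\operatorname{Var}(y^N)=A_{NN}^{-1}D_{NN}+D_{NN}A_{NN}^{-\top},$$
and replacing $A$ by $\tilde A$ exchanges the two terms. The two networks differ. Otherwise (9) would give $\Sigma=\Gamma D$, hence $E=0$, contrary to the rank condition.

Finally, $\operatorname{Cov}(\varepsilon_N,y_S)=\Omega_{NN}\Gamma_{SN}^\top+\Omega_{NS}\Gamma_{SS}^\top$ is an invertible affine function of $\Omega_{NS}$. For $n\ge4$ it therefore has rank two for almost every $\Omega$, as claimed after the theorem. ∎
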